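\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dist}[1]{\mathit{Dist}(#1)}
\newcommand{\supp}[1]{\mathit{Supp}(#1)}
\newcommand{\lift}[1]{\mathit{lift}(#1)}
\newcommand{\parent}[1]{\mathit{par}(#1)}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\negs}{\mathcal{N}}
\newcommand{\rat}{\mathbb{Q}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}

\begin{document}

\title{Learning Minimum State Probabilistic Systems\\ by Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of finding a non-deterministic probabilistic
system with the fewest states that strongly simulates each of a set of
positive samples and none of a set of negative samples. Komuravelli,
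P\u{a}s\u{a}reanu and Clarke showed it to be decidable for tree samples,
by introducing \emph{stochastic partitions} and encoding the search for
one as a constraint problem. We give a short proof that needs no
partitions. A solution can be pruned until each of its states has at
most one transition per transition of the positive samples. After that,
the definition of simulation is itself a formula of linear arithmetic in
the unknown probabilities. The proof applies to all finite samples, with
or without cycles. We then recover the theorem on stochastic partitions
by pruning along a minimal simulation. Finally, we show that active
learning from a friendly teacher can also do without partitions.
\end{abstract}

\begin{IEEEkeywords}
probabilistic transition system, strong simulation, learning, minimum
state model, stochastic partition, linear arithmetic
\end{IEEEkeywords}

\section{Introduction}

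We are concerned with inferring a \emph{Labeled Probabilistic Transition
System} (LPTS) from finitely many positive and negative samples. An LPTS
is \emph{consistent} with the samples if it strongly
simulates~\cite{SL95} all the positive ones and no negative one. The
question comes from assume-guarantee verification, where the samples are
counterexamples to simulation~\cite{KPC-cav} and the inferred system
stands in for a large component. One therefore wants it to have as few
states as possible.

Fixing the number $k$ of states does not make the search finite. There
are infinitely many distributions on two or more states, and a state may
have arbitrarily many transitions on a single action. Komuravelli,
P\u{a}s\u{a}reanu and Clarke~\cite{KPC-lics} overcame this for tree
samples by folding the positive trees along a \emph{stochastic
partition}. Their main result is that a consistent LPTS with $k$ states
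gives a consistent stochastic partition with at most $k$ groups, and
that learning a minimum state consistent LPTS is consequently decidable
\cite[Corollary~2 and Theorem~3]{KPC-lics}.

Their proof is the only one we know of. It first shows, using a
Hall-type criterion for comparing distributions, that the quotient by a
stochastic partition simulates the positive samples. It then builds a
partition from a consistent LPTS by induction on depth, and exhibits a
simulation from the quotient back to that LPTS. Lastly, it encodes
consistent partitions as constraints. To express that a negative sample
is \emph{not} simulated, the encoding relies on the Hall-type criterion
again, and on a fixed point characterization of simulation that is
special to trees.

We observe that a bound on the number of \emph{transitions} is all that
decidability requires. To simulate the positive samples, a state needs
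at most one answer to each of their transitions. Everything else can be
deleted, and deletion cannot cause a negative sample to be simulated
(Section~\ref{sec:prune}). Finitely many unknown probabilities remain,
and the definition of simulation is linear in them
(Section~\ref{sec:arith}). This argument involves no partitions,
quotients, Hall-type criterion or fixed points, and the samples need not
be trees. Its only general tool is the decidability of linear rational
arithmetic, whose short proof we recall in the appendix.

The statement about stochastic partitions then takes one more step
(Section~\ref{sec:partitions}): if we prune along a \emph{minimal}
simulation, what remains is already the quotient of a stochastic
partition. In Section~\ref{sec:active} we also remove partitions from
the terminating active learner of~\cite{KPC-lics}. No result of that
paper is assumed.

\noindent{\bf Other Related Work.}
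Keeping only the witnesses that a specification asks for is a familiar
way of obtaining small models, known in modal logic as
\emph{selection}~\cite{BRV01}. A fixed choice of answering transitions
also occurs inside the construction of~\cite{KPC-lics}. Our point is
that this choice alone suffices for decidability. Simulation between two
\emph{given} LPTSes was expressed in linear arithmetic
in~\cite{KPC-cav}.

Trying increasing sizes with a constraint solver is a standard approach,
used for separating automata~\cite{GMF08} and for description logic
concepts~\cite{CFJL23}. Corazza et al.~\cite{CKZN26} give a general
framework for it, and Bertrand, Fearnley and Schewe~\cite{BFS12} search
for small Markov chains satisfying a PCTL formula. The former bound the
length of the encoding of a model, precision included, and the latter
allow only the probabilities $0$, $\frac12$ and $1$. Both therefore have
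finitely many candidates of each size, whereas here only the states are
counted.

\section{Preliminaries}
\label{sec:prelims}

\noindent{\bf Labeled Probabilistic Transition Systems.}
For a finite set $S$, we write $\dist{S}$ for the probability
distributions on $S$ with rational values. The set where $\mu$ is
non-zero is $\supp{\mu}$, and $\delta_s$ is the distribution
concentrated on $s$.

\begin{definition}[LPTS]
An LPTS $L$ consists of a finite set $S_L$ of states, a start state
$s^0_L$, and a finite set of transitions $(s,a,\mu)$, written
$s \trans{a} \mu$, where $s \in S_L$, $a$ is an action and
$\mu \in \dist{S_L}$.
\end{definition}

We leave the alphabet implicit, since it has no effect on simulation. A
transition $(s,a,\mu)$ \emph{enters} the states of $\supp{\mu}$. An LPTS
is a \emph{tree} if all states are reachable from the start state (the
\emph{root}), no transition enters the root, and exactly one transition
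enters each other state $s'$. The source of that transition is
$\parent{s'}$. A \emph{subsystem} of $L$ is an LPTS with the same start
state whose states and transitions are among those of $L$.

\noindent{\bf Strong Simulation.}
Let $L_1$ and $L_2$ be LPTSes with state sets $S_1$ and $S_2$, and let
$R \subseteq S_1 \times S_2$.

\begin{definition}[Strong Simulation~\cite{SL95}]
\label{def:sim}
For $\mu \in \dist{S_1}$ and $\nu \in \dist{S_2}$, write
$\mu \sqsubseteq_R \nu$ if some non-negative rational $S_1 \times S_2$
matrix $w$, called a \emph{weight function}, has row sums $\mu$, has
column sums $\nu$, and vanishes outside $R$.

The relation $R$ is a (strong) \emph{simulation} if, whenever $sRq$ and
$s \trans{a} \mu$, some transition $q \trans{a} \nu$ satisfies
$\mu \sqsubseteq_R \nu$. We write $L_1 \preceq L_2$, and say that $L_2$
\emph{simulates} $L_1$, if some simulation relates the two start states.
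\end{definition}

A simulation into a subsystem of $L$ is also a simulation into $L$.

\begin{lemma}[\cite{SL95}]
\label{lem:trans}
The relation $\preceq$ is transitive.
\end{lemma}

\begin{IEEEproof}
Let $w_1$ and $w_2$ witness $\mu \sqsubseteq_{R_1} \nu$ and
$\nu \sqsubseteq_{R_2} \rho$. Then
$w(s,u) = \sum_{q \in \supp{\nu}} w_1(s,q)\,w_2(q,u)/\nu(q)$ has row
sums $\mu$ and column sums $\rho$, and vanishes outside the composite of
$R_1$ and $R_2$. Hence simulations compose.
\end{IEEEproof}

\noindent{\bf Linear Arithmetic.}
A \emph{linear formula} is built from linear equations and inequalities
with rational coefficients by means of $\land$, $\lor$, $\neg$ and
$\exists$. Its variables range over $\rat$. The following classical fact
is proved by Fourier--Motzkin elimination in Appendix~\ref{app:fm}.

\begin{lemma}
\label{lem:lra}
One can decide whether a linear formula is satisfiable and, if it is,
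compute a satisfying assignment.
\end{lemma}

\section{Learning a Minimum State LPTS}
\label{sec:learning}

Let $\pos$ and $\negs$ be finite sets of LPTSes, the \emph{positive} and
\emph{negative} samples. An LPTS $L$ is \emph{consistent} if
$P \preceq L$ for all $P \in \pos$ and $N \not\preceq L$ for all
$N \in \negs$. We may take $\pos$ to be non-empty, as a positive sample
without transitions imposes no constraint. Let $S_\pos$ be the disjoint
union of the state sets of the positive samples. Call their transitions
\emph{positive}, let $m$ be the number of these, and let $\alpha$ be the
set of actions they carry.

By a \emph{simulation from $\pos$ to $L$} we mean a simulation
$R \subseteq S_\pos \times S_L$ containing $(s^0_P,s^0_L)$ for every
$P \in \pos$. This is just a union of simulations, one for each sample,
so it exists iff $L$ simulates all the positive samples.

\subsection{Using Pruning}
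\label{sec:prune}

Let $R$ be a simulation from $\pos$ to $L$. A \emph{demand} of $R$ is a
pair $(t,q)$ where $t = (s,a,\mu)$ is a positive transition and $sRq$.
For each demand, fix one \emph{answer}: a transition
$q \trans{a} \nu_{t,q}$ of $L$, together with a weight function
$w_{t,q}$ witnessing $\mu \sqsubseteq_R \nu_{t,q}$. The \emph{pruned
system} $L_R$ has the image of $R$ as its set of states, $s^0_L$ as its
start state, and the chosen answers as its transitions.

\begin{lemma}
\label{lem:prune}
If $L$ is consistent and has $k$ states, then $L_R$ is a consistent
subsystem of $L$ with at most $km$ transitions, all on actions in
$\alpha$.
\end{lemma}

\begin{IEEEproof}
If $\nu_{t,q}(q') > 0$, then $w_{t,q}(s',q') > 0$ for some $s'$, so $q'$
lies in the image of $R$. Thus $L_R$ is a subsystem of $L$, and as such
it simulates no negative sample. Every demand keeps its answer, so $R$
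is a simulation from $\pos$ to $L_R$. There are at most $km$ demands,
and each is answered on an action in $\alpha$.
\end{IEEEproof}

\subsection{Using Linear Arithmetic}
\label{sec:arith}

Lemma~\ref{lem:prune} leaves finitely many possibilities for everything
but the probabilities. A \emph{$k$-skeleton} $\sigma$ is a list
$(q_1,a_1),\dots,(q_n,a_n)$ of $n \le km$ elements of
$\{1,\dots,k\} \times \alpha$, repetitions allowed. For a tuple
$x = (x_1,\dots,x_n)$ of distributions on $\{1,\dots,k\}$, let
$L_\sigma(x)$ have states $1,\dots,k$, start state $1$, and transitions
$q_i \trans{a_i} x_i$.

\begin{lemma}
\label{lem:skeleton}
Given $\sigma$, one can decide whether $L_\sigma(x)$ is consistent for
some $x$ and, if so, compute such an $x$.
\end{lemma}

\begin{IEEEproof}
Regard the $nk$ entries of $x$ as variables. For a sample $C$,
Definition~\ref{def:sim} says that $C \preceq L_\sigma(x)$ iff
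\begin{equation}
\label{eq:sim}
  \bigvee_{R \,\ni\, (s^0_C,1)} \;\;
  \bigwedge_{sRq,\; s \trans{a} \mu} \;\;
  \bigvee_{i \,:\, (q_i,a_i) = (q,a)} \mu \sqsubseteq_R x_i ,
\end{equation}
where $R$ runs over subsets of $S_C \times \{1,\dots,k\}$. All three
index sets are finite and independent of $x$. The condition
$\mu \sqsubseteq_R x_i$ asserts the existence of non-negative rationals,
zero outside $R$, with row sums $\mu$ and column sums $x_i$. So
\eqref{eq:sim} is a linear formula. Conjoin \eqref{eq:sim} for each
$C \in \pos$, its negation for each $C \in \negs$, and the constraints
that each $x_i$ is non-negative and sums to $1$. Now apply
Lemma~\ref{lem:lra}.
\end{IEEEproof}

\noindent{\bf Algorithm.}
For $k = 1,2,\dots$, apply Lemma~\ref{lem:skeleton} to each of the
finitely many $k$-skeletons, and return the first consistent LPTS found.

\begin{theorem}
\label{thm:main}
For arbitrary finite samples $\pos$ and $\negs$, one can decide whether
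a consistent LPTS exists. If one does, the algorithm returns a
consistent LPTS with the minimum number of states.
\end{theorem}

\begin{IEEEproof}
Suppose that $L$ is consistent and has the minimum number $k$ of states.
By Lemma~\ref{lem:prune} and minimality, $L_R$ is consistent, has
exactly $k$ states and, after renaming them, is $L_\sigma(x)$ for a
$k$-skeleton $\sigma$. So the algorithm succeeds at $k$, and it cannot
succeed earlier.

For existence we use the same test as~\cite{KPC-lics}. Form $L_\pos$
from the disjoint union of the positive samples by adding a new start
state $r$, with a transition $r \trans{a} \mu$ for each
$s^0_P \trans{a} \mu$. The identity on $S_\pos$ together with the pairs
$(s^0_P,r)$ is a simulation from $\pos$ to $L_\pos$. If $R$ is a
simulation from $\pos$ to a consistent $L$, then $R \cup \{(r,s^0_L)\}$
shows $L_\pos \preceq L$, so $L_\pos$ simulates no negative sample by
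Lemma~\ref{lem:trans}. Hence a consistent LPTS exists iff $L_\pos$ is
consistent, which is checked by evaluating \eqref{eq:sim} on the
transitions of $L_\pos$.
\end{IEEEproof}

For tree samples this is \cite[Theorem~3]{KPC-lics}.

\noindent{\bf Observation.}
Formula \eqref{eq:sim} has exponential size, and we do not propose it as
a practical replacement for the solver encoding of~\cite{KPC-lics}.
Pruning does, however, also place the problem in NP. We record this in
Appendix~\ref{app:np}, on which nothing else depends.

\subsection{Recovering Stochastic Partitions}
\label{sec:partitions}

We turn to the structural half of the result of~\cite{KPC-lics}. In this
subsection the positive samples are trees. A stochastic partition places
each of their states in a random group, according to a distribution that
may depend on the group of its parent.

\begin{definition}[Stochastic Partition~\cite{KPC-lics}]
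\label{def:sp}
A \emph{stochastic partition} $\Pi$ consists of a finite set $G$ of
\emph{groups}, each having a set of members in $S_\pos$, a group $g^0$,
and a partial map $[s] : G \to \dist{G}$ for each $s \in S_\pos$, such
that
\begin{enumerate}
\item if $s$ is a root, then $[s](g) = \delta_{g^0}$ for all $g$;
\item otherwise, $[s](g)$ is defined iff $\parent{s} \in g$;
\item $s \in g'$ iff $[s](g)(g') > 0$ for some $g$;
\item every state is a member of some group.
\end{enumerate}
Its \emph{size} is $|G|$. The \emph{quotient} $\pos/\Pi$ has states $G$,
start state $g^0$, and a transition $g \trans{a} \lift{\mu,g}$ for each
positive transition $s \trans{a} \mu$ and each $g \ni s$, where
\[
  \lift{\mu,g} = \sum_{s' \in \supp{\mu}} \mu(s')\,[s'](g).
\]
We call $\Pi$ \emph{consistent} if $\pos/\Pi$ is.
\end{definition}

Groups carry names, so two of them may have the same members. This is
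also how they are treated in both the proof and the encoding
of~\cite{KPC-lics}, although $G$ is written there as a family of subsets.

We obtain $[s']$ by normalizing a row of a weight function, an idea
taken from~\cite{KPC-lics}. The groups themselves need no construction,
because a minimal simulation already is the membership relation.

\begin{theorem}
\label{thm:partition}
If $L$ is consistent and has $k$ states, then some stochastic partition
of size at most $k$ has a consistent subsystem of $L$ as its quotient.
\end{theorem}

\begin{IEEEproof}
Let $R$ be minimal under inclusion among the simulations from $\pos$ to
$L$, and fix answers to its demands. Let $R' \subseteq R$ consist of the
pairs $(s^0_P,s^0_L)$ and the pairs at which some $w_{t,q}$ is positive.
The same answers show that $R'$ is a simulation from $\pos$ to $L$.
Hence $R' = R$.

Take the states of $L_R$ as groups, with $g^0 = s^0_L$, and let
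$s \in q$ mean $sRq$. At the roots, define $[\,\cdot\,]$ by condition~1.
If $s'$ is entered by $t = (s,a,\mu)$, put
\[
  [s'](q) = w_{t,q}(s',\cdot\,)/\mu(s')
  \quad\text{for each $q$ with $sRq$.}
\]
By the row sums of $w_{t,q}$ this is a distribution on the groups, and
condition~2 holds by definition. Row $s'$ of any $w_{t',q}$ is zero
unless $t'$ enters $s'$, so condition~3 is exactly the equation
$R = R'$. Condition~4 holds at the roots and passes from parent to child
by conditions~2 and~3. Finally, the column sums of $w_{t,q}$ give
$\lift{\mu,q} = \nu_{t,q}$. The quotient is therefore $L_R$, and
Lemma~\ref{lem:prune} applies.
\end{IEEEproof}

This proves \cite[Corollary~2]{KPC-lics}, and the case
$\negs = \emptyset$ gives \cite[Lemma~10]{KPC-lics}.

The normalization can also be reversed. For any $\Pi$, positive
transition $s \trans{a} \mu$ and group $g \ni s$, the matrix with rows
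$\mu(s')\,[s'](g)$, and zero rows outside $\supp{\mu}$, has row sums
$\mu$ and column sums $\lift{\mu,g}$. By condition~3 it vanishes outside
the membership relation. So every quotient is an LPTS, and membership is
a simulation from $\pos$ to it. Our notion of a consistent partition
thus agrees with that of~\cite{KPC-lics}, which mentions only $\negs$.
Since the quotient by a partition of size $k$ has $k$ states, we obtain
the following.

\begin{corollary}
The quotient by a consistent stochastic partition of least size is a
consistent LPTS with the minimum number of states.
\end{corollary}

\section{Active Learning Without Partitions}
\label{sec:active}

Partitions of the ordinary kind are used in~\cite{KPC-lics} to learn an
unknown LPTS $U$ from a teacher. In each round the learner conjectures
an LPTS $H$ consistent with the samples received so far. Unless
$H \preceq U$ and $U \preceq H$, the teacher supplies a tree that is
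simulated either by $U$ but not $H$ (a new positive sample) or by $H$
but not $U$ (a new negative sample). We need only the half of the
\emph{friendly teacher} condition of~\cite{KPC-lics} that requires
positive samples to be executions of $U$.

\begin{condition}
\label{cond:friendly}
For each positive sample $P$ there is a map $M : S_P \to S_U$ with
$M(s^0_P) = s^0_U$ and the following property. For each
$s \trans{a} \mu$ in $P$, the map $M$ is injective on $\supp{\mu}$, and
some $M(s) \trans{a} \nu$ has $\nu(M(s')) = \mu(s')$ for all
$s' \in \supp{\mu}$.
\end{condition}

\noindent{\bf Algorithm.}
Call a transition \emph{familiar} if its action and each of its non-zero
probabilities occur in the positive samples received so far. For each
$k$, only finitely many LPTSes on $\{1,\dots,k\}$ have all their
transitions familiar. Search through them by increasing $k$, and
conjecture the first consistent one.

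The termination argument of \cite[Lemma~11 and Theorem~5]{KPC-lics} now
works directly on a subsystem of $U$.

\begin{theorem}
Under Condition~\ref{cond:friendly}, this learner reaches an LPTS
simulation equivalent to $U$ in finitely many rounds, and no conjecture
has more than $|S_U|$ states.
\end{theorem}

\begin{IEEEproof}
In any round, let $U'$ be $U$ with its unfamiliar transitions deleted.
In Condition~\ref{cond:friendly} the values $\nu(M(s'))$ sum to $1$, so
they are all the non-zero values of $\nu$, and $M(s) \trans{a} \nu$ is
familiar. The weights $w(s',M(s')) = \mu(s')$ then make the graph of $M$
a simulation, showing $P \preceq U'$. As a subsystem of $U$, the system
$U'$ simulates no negative sample. So the search succeeds with
$k \le |S_U|$.

All conjectures thus lie in one finite set: the LPTSes on
$\{1,\dots,k\}$, $k \le |S_U|$, whose actions and non-zero probabilities
occur in $U$. A rejected conjecture is inconsistent with the sample it
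provokes, so it is never repeated.
\end{IEEEproof}

\section{Conclusion}

We have derived the decidability of minimum state learning for LPTSes
from two observations: transitions that answer no demand can be deleted,
and simulation is a linear condition on the probabilities that remain.
Neither depends on the shape of the samples. For trees, pruning along a
minimal simulation yields the stochastic partitions of~\cite{KPC-lics}.
It would be interesting to know whether searching directly for the
transitions of the model, possibly from compact samples with cycles, is
also useful in assume-guarantee verification.

\appendices

\section{Proof of Lemma~\ref{lem:lra}}
\label{app:fm}

This is the elimination method of Fourier and Motzkin
(see~\cite{Sch86}). Consider a subformula $\exists y\,\varphi$ with
$\varphi$ quantifier-free. Write $\varphi$ as a disjunction of
conjunctions of strict and weak inequalities, and distribute $\exists y$
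over the disjunction. Each conjunction consists of inequalities without
$y$, lower bounds $\ell_i$ on $y$, and upper bounds $u_j$ on $y$. Since
$\rat$ is dense and has no endpoints, the bounds can be met iff
$\ell_i \le u_j$ for all $i$ and $j$, with strict inequality whenever
either bound is strict. This eliminates $y$.

Repeating the step on the existential closure of a formula leaves only
comparisons of rational constants, which decides satisfiability. If the
formula is satisfiable, enumerate the rational assignments and test each
in the same way until one succeeds. \hfill\IEEEQED

\section{Complexity Analysis}
\label{app:np}

We show that, for arbitrary finite samples, the existence of a
consistent LPTS with at most a given number of states is in NP. We use
two published facts. First, $\preceq$ is decidable in polynomial
time~\cite{BEM00}. Second, $\mu \sqsubseteq_R \nu$ iff
$\mu(Y) \le \nu(R(Y))$ for all $Y \subseteq \supp{\mu}$~\cite{Zha08}.

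By the proof of Theorem~\ref{thm:main}, a minimum state consistent LPTS
can be taken to have states $Q = \{1,\dots,k\}$, with
$k \le |S_\pos|+1$, and at most $km$ transitions. By the first fact, it
remains to give its probabilities polynomially many bits.

Let $d$ be the product of the denominators in the samples. For a
distribution $\nu$ of the LPTS and $X \subseteq Q$, put
$c_X = \lfloor d\,\nu(X) \rfloor$. As $d\,\mu(Y)$ is an integer for each
sample distribution $\mu$, the second fact shows that consistency is
preserved when $\nu$ is replaced by a distribution with the same numbers
$c_X$. Consider the polytope of all
$(y,\varepsilon) \in \mathbb{R}^{k+1}$ with
\begin{gather*}
  y(Q) = d, \qquad \varepsilon \ge 0, \\
  c_X \le y(X) \le c_X + 1 - \varepsilon \quad (X \subseteq Q).
\end{gather*}
It contains $(d\nu,\varepsilon)$ for small $\varepsilon > 0$, so it has
a vertex with $\varepsilon > 0$. At this vertex, $y/d$ is a distribution
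with the same numbers $c_X$ as $\nu$. The vertex solves $k+1$
independent equations with coefficients in $\{0,\pm1\}$ and integer
right-hand sides. By Cramer's rule, the entries of $y/d$ have
denominators at most $d\,(k+1)!$, as required. \hfill\IEEEQED

\end{document}
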